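# Boundary Asymptotics of Hermitian Brownian Motion: a Pearcey Operator Pencil

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near a point where two bulks merge, the eigenvalues of a Hermitian Brownian motion converge to the Pearcey process. We determine the limit of the matrix itself. It is a universal random operator pencil $X+\theta Z$, whose spectrum is, for every real $\theta$, a Pearcey point process with parameter shifted by $\theta$. Every bounded deterministic perturbation of critical size, Hermitian or not, acts in the limit through the single number $\theta$. The entries of $Z$ give the joint limit law of the eigenvector overlaps at a cusp, and this law is not Gaussian. For Hermitian Brownian motion with a drift we obtain a one-parameter family of limit processes. One member is the Pearcey process, and another is stationary.

## 1. Introduction and Statement of Results

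Let $(B_t)_{t\ge0}$ be a Brownian motion in the $n\times n$ Hermitian matrices with $B_0=0$ and $\mathbb E|B_t(i,j)|^2=t/n$, and let $A=A_n$ be a deterministic Hermitian matrix. The eigenvalues of $H_t=A+B_t$ are non-intersecting Brownian motions. Where two bulks merge, their local limit is the *Pearcey process* [6, 21], the determinantal process with kernel

$$\mathbb K_{\tau_1,\tau_2}(x,y)=\frac1{(2\pi i)^2}\int_{i\mathbb R}d\zeta\int_\Gamma d\omega\,\frac{e^{-\zeta^4/4-\tau_2\zeta^2/2-y\zeta+\omega^4/4+\tau_1\omega^2/2+x\omega}}{\zeta-\omega}-1_{\tau_1>\tau_2}\frac{e^{-\frac{(x-y)^2}{2(\tau_1-\tau_2)}}}{\sqrt{2\pi(\tau_1-\tau_2)}}.$$

Here $\Gamma$ runs from $\pm\infty e^{i\pi/4}$ to $0$ and from $0$ to $\pm\infty e^{-i\pi/4}$. We call the marginal at time $\tau$ the *Pearcey point process with parameter $\tau$*. Neuschel and Venker [17] proved this limit without assuming that the spectrum of $A$ converges. They also showed that, at non-vanishing times and without outliers, the only other boundary limits are the Airy line ensemble and a transition between the two. Universality with respect to the distribution of the entries was established in [7, 12].

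These results concern eigenvalues only. They do not say how the eigenvectors fluctuate, how the local spectrum responds to a change of $A$, or what happens when $H_t$ has a drift. All three questions involve the overlaps $\langle u_i,Vu_j\rangle$ of eigenvectors with a deterministic matrix $V$. In the bulk of a Wigner matrix, diagonal overlaps have Gaussian fluctuations with variance of order $n^{-1}$ [8], in line with the theory of parametric level correlations [20]. Erdős, Henheik and Riabov [11] recently found that cusps are anomalous: there the variance is of order $n^{-1/2}$. We identify the limiting object behind this anomaly and use it to answer all three questions.

Write $\langle M\rangle=n^{-1}\operatorname{Tr}M$, $m_k=\langle A^{-k}\rangle$ and $\sigma=m_4^{1/4}$. After a translation and a dilation, the merging point originates from $0$ and is reached near time $1$.

**Assumption 1: Initial gap.** The norms $\|A\|$ and $\|A^{-1}\|$ are bounded in $n$.

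**Assumption 2: Merging near time one.** As $n\to\infty$, we have $n^{1/4}m_3\to0$ and $\tau_n:=\sqrt n\,(m_2-1)/\sigma^2\to\tau\in\mathbb R$.

In the notation of [17] this means $x_n^*=0$, $t_{\rm cr}=1/m_2$ and $I_n=-n^{1/4}m_3\to0$. Put $t_n(u)=1+\sigma^2un^{-1/2}$. The only asymptotic result that we import is [17, Theorem 1.2(2)]:

> **(P)** The space-time correlation kernel of the eigenvalues of $\sigma^{-1}n^{3/4}(H_t+tm_1)$, $t=t_n(u)$, converges after a conjugation, locally uniformly, to $\mathbb K_{\tau+u_1,\tau+u_2}$. In particular, these point processes converge in finite-dimensional distributions.

Label the eigenvalues of $\sigma^{-1}n^{3/4}(H_1+m_1)$ as $\dots<\xi^n_0<0<\xi^n_1<\dots$. Let $u_j$ be unit eigenvectors with independent uniform phases. Set

$$X_n=\operatorname{diag}(\xi_j^n),\qquad Z_n=\big(\langle u_i,\mathcal Au_j\rangle\big)_{i,j},\qquad \mathcal A=-\tfrac\sigma2n^{1/4}(A-m_1).$$

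For a deterministic matrix $V$ define

$$\alpha(V)=\langle VA^{-2}\rangle,\qquad\theta(V)=-2\sigma^{-2}\langle VA^{-3}\rangle,\qquad Z_n(V)=\sigma^{-1}n^{1/4}\big(\langle u_i,Vu_j\rangle-\alpha(V)\delta_{ij}\big)_{i,j}.$$

Thus $X_n+Z_n(V)$ is the matrix $A+n^{-1/2}V+B_1$, centered, rescaled and written in the eigenbasis of $H_1$. We regard all these matrices as acting on $\ell^2(\mathbb Z)$. For unused labels we put $\xi_j^n=\pm\infty$ and extend $Z_n$, $Z_n(V)$ and all resolvents by zero.

Given $X=\operatorname{diag}(\xi_j)$ with $\xi_j\to\pm\infty$ as $j\to\pm\infty$, and an infinite Hermitian matrix $Z$, let

$$D=(1+|X|)^{1/2},\qquad T=D^{-1}ZD^{-1},\qquad J(z)=(z-X)D^{-2}.$$

If $T$ is compact, the form sum $X+\theta Z$ is defined for every $\theta\in\mathbb C$ by

$$(z-X-\theta Z)^{-1}=D^{-1}\big(J(z)-\theta T\big)^{-1}D^{-1}.\tag{1.1}$$

It has compact resolvent and is self-adjoint for real $\theta$, see Section 3.4. We can now state the main result.

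**Theorem 1.1.** *Under Assumptions 1 and 2, $(X_n,Z_n)$ converges entrywise in distribution to a pair $(X,Z)$ whose law depends only on $\tau$. We call it the Pearcey pair with parameter $\tau$. It has the following properties.*

1. *Almost surely, $T$ is compact.*
2. *Let $V_n$ be deterministic matrices of bounded norm, not necessarily Hermitian, with $\theta(V_n)\to\theta\in\mathbb C$. Then*
$$Z_n(V_n)\to\theta Z\ \text{ entrywise},\qquad X_n+Z_n(V_n)\to X+\theta Z\ \text{ in the norm resolvent sense}.$$
*Both limits hold in distribution, jointly with the first one and jointly for finitely many sequences $V_n$.*
3. *For every real $\theta$, the spectrum of $X+\theta Z$ is the Pearcey point process with parameter $\tau+\theta$. More precisely, $(X+\theta Z,Z)$, written in an eigenbasis of $X+\theta Z$ with independent uniform phases, is the Pearcey pair with parameter $\tau+\theta$.*

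**Remark 1.2.**

1. At a merging point the whole space of perturbations collapses to one parameter. In particular, the overlap fluctuations of all observables are asymptotically multiples of one another.
2. For non-real $\theta$, part 2 gives universal local limits for the complex eigenvalues produced by a non-Hermitian perturbation of size $n^{-1/2}$.
3. The transition regime of [17], where $n^{1/4}m_3$ is only bounded, reduces to Assumption 2 along subsequences by a translation of order $n^{-1/4}$.
4. We treat complex Gaussian matrices only, and our gap condition is stronger than that of [17]. Unlike the stochastic Airy operator [19], our operator is not a differential operator built from white noise. Its law is specified through the Pearcey point process, as we explain next.

### The law of the pair

Let $\xi$ be the Pearcey point process. Fix $\rho>0$, let $I=\{j:|\xi_j|<\rho\}$, and let $\xi^{\rm out}$ denote the remaining points. They generate the potential

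$$\varphi(x)=\lim_{K\to\infty}\sum_{j\notin I}\Big(\log\Big|1-\frac x{\xi_j}\Big|+\frac{x\xi_j}{K^2+\xi_j^2}\Big),\qquad|x|<\rho,$$

where the limit exists in probability. On the event $|I|=m$, conjugate the blocks $X_I$ and $Z_I$ by the same independent Haar unitary matrix, and call the results $\mathsf X$ and $\mathsf Z$.

**Proposition 1.3.**

1. *Let $S$ be a Hermitian $m\times m$ matrix, and let $F\ge0$ be measurable and vanish for $\|\mathsf X\|\ge\rho-2\|S\|$. Then*
$$\mathbb E\big[F(\mathsf X,\xi^{\rm out})e^{-2\operatorname{Tr}S\mathsf Z};\,|I|=m\big]=\mathbb E\big[F(\mathsf X-S,\xi^{\rm out})e^{2\operatorname{Tr}(\varphi(\mathsf X-S)-\varphi(\mathsf X))};\,|I|=m\big].\tag{1.2}$$
*Together with invariance under conjugation by diagonal unitaries, these identities determine the law of $(X,Z)$ from that of $\xi$.*
2. *Almost surely, for every $j$, the conditional law of $Z_{jj}$ given $\xi$ is not a point mass and satisfies $\mathbb P(|Z_{jj}|>r\mid\xi)\le e^{-cr^4}$ for large $r$. In particular, it is not Gaussian.*

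With $Z=0$, identity (1.2) would express the Gibbs property of the logarithmic gas, which the sine process has [10]. So the anomalous eigenvector fluctuations measure exactly how this property fails at a cusp.

### Brownian motion with a drift

Let $V=V_n$ be Hermitian, deterministic and of bounded norm, and assume that $-2\langle VA^{-3}\rangle\to\nu\in\mathbb R$. The matrix $V$ need not commute with $A$. Let $\xi^n(u)$ denote the eigenvalues of

$$\sigma^{-1}n^{3/4}\big(A+(t-1)V+B_t+tm_1-(t-1)\alpha(V)\big),\qquad t=t_n(u).$$

**Theorem 1.4.** *Under Assumptions 1 and 2, $(\xi^n(u))_{u\in\mathbb R}$ converges in finite-dimensional distributions to a process $\xi(u)$ whose law depends only on $\tau$ and $\nu$.*

1. *$\xi(u)$ is the Pearcey point process with parameter $\tau+(1+\nu)u$.*
2. *For $\nu=0$ the limit is the Pearcey process. For $\nu=-1$ it is stationary.*
3. *For every $\nu$, $u^{-1/2}(\xi_1(u)-\xi_1(0))$ converges in distribution to a standard Gaussian as $u\downarrow0$.*

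By part 3, the speed of the noise does not depend on $\nu$, so $\nu$ is not a mere change of time scale. The choice $V=A/2$ gives $\nu=-1$.

### The transition to the Airy regime as a linear pencil

The matrices $A+\sqrt tB_1$ have the same one-time laws as $H_t$, but their joint limit is different.

**Corollary 1.5.** *Let $t=t_n(u)$. Jointly for finitely many $u$, the eigenvalues of $\sigma^{-1}n^{3/4}(A+\sqrt tB_1+tm_1)$ converge in distribution to those of $X+uZ$.*

As its parameter tends to $-\infty$, the Pearcey point process develops a gap with Airy statistics at its edges [2, 17]. One linear pencil therefore runs through the entire transition, along real-analytic eigenvalue curves.

Section 2 proves a local law without logarithmic loss. Theorem 1.1 and Proposition 1.3(1) are proved in Section 3, and Theorem 1.4 in Section 4. The remaining proofs are in Section 5.

## 2. Preliminaries

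Throughout, $n$ is large. Constants depend only on the bounds in Assumption 1, on a bound for $|\tau|$, and on the norms of the perturbations. Define

$$G_t(z)=\langle(z-H_t)^{-1}\rangle,\qquad\kappa=\sigma n^{1/4}m_1,\qquad s_n(z)=\sum_j\frac1{z-\xi^n_j}+\kappa.$$

A termwise comparison gives

$$|s_n(z)-s_n(z')|\le C|\operatorname{Im}s_n(z)|\quad\text{if }|z-z'|\le C\operatorname{Im}z\text{ and }\operatorname{Im}z'\ge c\operatorname{Im}z.\tag{2.1}$$

We use the method of characteristics, as in [1, 14]. The usual logarithmic loss is avoided by comparing neighboring characteristics.

**Lemma 2.1.** *There are $Y_*,c,C>0$ with the following property. Let $Y_*\le Y\le cn^{1/4}$, $y=Y/(\sigma n^{1/4})$, $z_t=iy+tG_0(iy)$ and $\eta_t=\operatorname{Im}z_t$. Then $\eta_t\asymp y(1-t+y^2)$, and with probability at least $1-CY^{-2}$,*

$$|G_t(z_t)-G_0(iy)|\le\frac Y{n\eta_t}\qquad\text{for all }t\in[0,1].$$

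*Proof.* Let

$$q(a,a')=\langle(a-A)^{-1}(a'-A)^{-1}\rangle=m_2+(a+a')m_3+(a^2+aa'+a'^2)m_4+O(|a|^3+|a'|^3).$$

Take $a=iy$ and $a'=\pm iy'$ with $y'\asymp y$. For $Y_*$ large and $c$ small, Assumption 2 gives $|1-q|\asymp\operatorname{Re}(1-q)\asymp y^2$. Hence

$$|1-tq|\asymp b_t:=1-t+y^2.\tag{2.2}$$

Since $G_0(a)-G_0(a')=(a'-a)q(a,a')$, we have $\eta_t=y(1-tq(iy,-iy))\asymp yb_t$.

Put $R=(z_t-H_t)^{-1}$, $\Delta=G_t(z_t)-G_0(iy)$, $N=n\eta_t\Delta$ and $v=-\operatorname{Im}G_0(iy)=-\dot\eta_t$. Itô's formula gives $dG_t=-G_tG_t'\,dt+dM$, where $M$ is a martingale with $d[M,\overline M]=n^{-2}\langle|R|^4\rangle dt$. Thus

$$dN=n\eta_t\,dM-N\big(G_t'(z_t)+v/\eta_t\big)dt.$$

Since $|G_t'(z_t)|\le\langle|R|^2\rangle\le(v+|\Delta|)/\eta_t$, it follows that

$$d|N|^2\le\Big(\frac{2|\Delta|}{\eta_t}|N|^2+\eta_t^2\langle|R|^4\rangle\Big)dt+d(\text{martingale}).\tag{2.3}$$

Let primes refer to the characteristic with $y'=2y$ or $y'=y/2$. By (2.2), $\eta_t\asymp\eta_t'\asymp|z_t-z_t'|\asymp|z_t-\bar z_t'|$. Therefore $|R|\le C|R'|$, and

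$$c\,\eta_t^2\langle|R|^4\rangle\le\langle|R-R'|^2\rangle=\langle RR^*\rangle+\langle R'R'^*\rangle-2\operatorname{Re}\langle RR'^*\rangle.$$

With $q=q(iy,-iy')$, the resolvent identity gives

$$\langle RR'^*\rangle=\frac{G_t(z_t)-\overline{G_t(z_t')}}{\bar z_t'-z_t}=\frac q{1-tq}+O\Big(\frac{|\Delta|+|\Delta'|}{\eta_t}\Big),$$

and likewise for the other two traces. The three values of $q$ differ by $O(y^2)$, so the main terms cancel up to $O(y^2/b_t^2)$. Hence

$$\eta_t^2\langle|R|^4\rangle\le C\Big(\frac{y^2}{b_t^2}+\frac{|\Delta|+|\Delta'|}{\eta_t}\Big).\tag{2.4}$$

Now run the characteristics for all $Y_l=2^lY$ up to a small multiple of $n^{1/4}$. Decreasing $c$, we may assume that there are at least two of them. Stop at the first time $t_*$ at which $|N_l|=Y_l$ for some $l$. Before $t_*$ we have $(|\Delta_l|+|\Delta_l'|)/\eta_l\le CY_l/(n\eta_l^2)$, and the integral of this bound over $[0,1]$ is $O(Y_l^{-3})$. Also $\int_0^1y^2b_t^{-2}dt\le1$.

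Gronwall's lemma applied to (2.3) and (2.4) now yields $\mathbb E|N_l(t_*\wedge1)|^2\le C$. Hence $\mathbb P(t_*\le1)\le C\sum_lY_l^{-2}\le CY^{-2}$. ∎

**Lemma 2.2.**

1. *There is $C_0$ such that $\mathbb P(|s_n(iK)|>C_0K^{1/3})\le CK^{-2/3}$ for all $K\ge1$.*
2. *We have $(\xi^n,s_n)\to(\xi,s)$ in distribution, the second coordinate locally uniformly off the real axis. Here $\xi$ is the Pearcey point process with parameter $\tau$, it is unbounded in both directions, and*
$$s(z)=\lim_{K\to\infty}\sum_j\Big(\frac1{z-\xi_j}+\frac{\xi_j}{K^2+\xi_j^2}\Big)\quad\text{in probability}.$$
3. *As $K\to\infty$, $3K^{1/3}\big(\sum_j\frac K{K^2+\xi_j^2}-K^{1/3}\big)\to\tau$ in probability.*

*Proof.* Expand $G_0(iy)=-m_1-im_2y+m_3y^2+im_4y^3+O(y^4)$. At $t=1$, Lemma 2.1 says that $|s_n(\hat z)-\hat s|\le CY^{-2}$ with probability at least $1-CY^{-2}$, where

$$\hat z=i(Y^3-\tau_nY)+O\big(n^{1/4}|m_3|Y^2+n^{-1/4}Y^4\big),\qquad\hat s=-iY+O(n^{-1/2}Y^3)$$

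are deterministic. With $Y=K^{1/3}$ and (2.1), this gives part 1 for $Y_*^3\le K\le c^3n^{3/4}$. For smaller $K$ we enlarge $C$. For larger $K$ we use $|s_n(iK)|\le n/K+|\kappa|$.

In particular, $(s_n)$ is tight. By (P), every limit point $(\xi,s)$ consists of a Pearcey point process and a function $s$ such that $-s$ is a Herglotz function with representing measure $\sum_j\delta_{\xi_j}$. (Such limits are discussed in general in [3].) Moreover, for $Y\ge Y_*$,

$$\mathbb P\big(|s(i(Y^3-\tau Y))+iY|>CY^{-2}\big)\le CY^{-2}.$$

So $s$ has no linear term and $\operatorname{Re}s(iK)\to0$ in probability, which gives the formula in part 2. The imaginary part gives part 3.

Part 3 implies $\sum_j(1+|\xi_j|)^{-1}=\infty$. If $\xi$ were bounded in one direction, then $\operatorname{Re}s(iK)-\operatorname{Re}s(i)$ would diverge by monotone convergence, a contradiction. Finally, $\xi$ is simple and almost surely avoids any given point, so the labeled points converge. ∎

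Our assumptions are stable under the perturbations of interest. Let $V$ be Hermitian and bounded with $\theta(V)\to\theta$, and let $t=t_n(u)$. Then $t^{-1/2}(A+n^{-1/2}V+B_t)$ has the law of $A'+B_1$, where $A'=t^{-1/2}(A+n^{-1/2}V)$. Expanding the inverse gives

$$m_k'=t^{k/2}\big(m_k-kn^{-1/2}\langle VA^{-k-1}\rangle\big)+O(n^{-1}).\tag{2.5}$$

Hence $A'$ satisfies Assumptions 1 and 2 with parameter $\tau+\theta+u$. The rescaled matrix belonging to $A'$ equals

$$\sigma^{-1}n^{3/4}\big(A+n^{-1/2}V+B_t+tm_1-n^{-1/2}\alpha(V)\big)$$

up to a factor $1+O(n^{-1/2})$ and an additive constant $O(n^{-1/4})$. Also $\|\mathcal A'-\mathcal A\|+|\kappa'-\kappa|=O(n^{-1/4})$. We will ignore these negligible differences.

## 3. Proof of Theorem 1.1

Let $U$ be the unitary matrix with columns $u_j$, so that $Z_n=U^*\mathcal AU$. Expand the Gaussian density $e^{-n\operatorname{Tr}(H_1-A)^2/2}$ in the rescaled variables. With respect to Lebesgue and Haar measure, $(\xi^n,U)$ has a density proportional to $w(\xi^n)e^{-2\operatorname{Tr}X_nZ_n}$, where

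$$w(\xi)=\prod_{i<j}(\xi_i-\xi_j)^2\exp\Big(2\kappa\sum_j\xi_j-\frac\varepsilon2\sum_j\xi_j^2\Big),\qquad\varepsilon=\sigma^2n^{-1/2}.$$

The Harish-Chandra–Itzykson–Zuber integral $h(M)=\int e^{-2\operatorname{Tr}MU^*\mathcal AU}dU$ is convex and unitarily invariant on Hermitian matrices. For Hermitian $S$ and unitary $O$, both allowed to depend on $\xi^n$, we have

$$\mathbb E[e^{-2\operatorname{Tr}SZ_n}\mid\xi^n]=\frac{h(X_n+S)}{h(X_n)},\tag{3.1}$$

$$\mathbb E[f(UO)\mid\xi^n]=\mathbb E\big[f(U)e^{-2\operatorname{Tr}(O^*X_nO-X_n)Z_n}\mid\xi^n\big].\tag{3.2}$$

Let $P_K$ be the projection onto the coordinates with $|\xi_j^n|\le K$, and $D_n=(1+|X_n|)^{1/2}$. Telescoping over dyadic $K$ gives, for any matrix $M$ and dyadic $K_0\ge1$,

$$\|D_n^{-1}(M-P_{K_0}MP_{K_0})D_n^{-1}\|\le C\sum_{K>K_0}K^{-1/2}\|P_KMP_K\|.\tag{3.3}$$

### 3.1. A norm bound

**Proposition 3.1.** *There is $C_1$ such that $\mathbb P(\|P_KZ_nP_K\|>C_1K^{1/3})\le CK^{-2/3}$ for all $K\ge1$.*

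*Proof.* Since $\|\mathcal A\|\le Cn^{1/4}$, we may assume $K\le n^{3/4}$. We drop the index $n$ from $\xi$. Let $\mathcal G_K=\{|s_n(iK)|<2C_0K^{1/3}\}$. On this event there are at most $CK^{4/3}$ points in $[-4K,4K]$.

**Moving one eigenvalue.** Let $\xi^{i\to x}$ be the configuration with $\xi_i$ replaced by $x$, and put $\varpi_i(x)=w(\xi^{i\to x})/w(\xi)$. By (3.1), the ratio of the eigenvalue densities at $\xi^{i\to x}$ and at $\xi$ is $\varpi_i(x)\,\mathbb E[e^{-2(x-\xi_i)Z_n(i,i)}\mid\xi]$. Exchanging the old and the new position in the integral gives

$$\begin{aligned}&\mathbb E\Big[1_{\mathcal G_K}\sum_{|\xi_i|\le K}\int_{-3K}^{3K}\varpi_i(x)e^{-2(x-\xi_i)Z_n(i,i)}dx\Big]\\&\qquad=\mathbb E\sum_{|\xi_i|\le3K}\int_{-K}^K1_{\mathcal G_K}(\xi^{i\to x})\,dx\le CK^{7/3}.\end{aligned}\tag{3.4}$$

By Markov's inequality and Lemma 2.2, there is an event $\mathcal G_K'\subset\mathcal G_K$, depending only on $\xi$ and of probability at least $1-CK^{-2/3}$, on which

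$$\int_{-3K}^{3K}\varpi_i(x)\,\mathbb E[e^{-2(x-\xi_i)Z_n(i,i)}\mid\xi]\,dx\le K^4\qquad\text{whenever }|\xi_i|\le K.\tag{3.5}$$

**A lower bound for $\varpi_i$.** Put $L(z)=\sum_{j\ne i}\log|z-\xi_j|+\kappa\operatorname{Re}z$. Since $\varepsilon K^2\le CK^{4/3}$, for $|x|\le3K$ we have

$$\log\varpi_i(x)=2L(x)-2L(\xi_i)+O(K^{4/3}).$$

On $\mathcal G_K$, estimate (2.1) shows that $x\mapsto L(x+iK)$ has derivative $O(K^{1/3})$ on $[-3K,3K]$. Therefore

$$L(\xi_i)\le L(\xi_i+iK)\le L(x+iK)+CK^{4/3}.$$

Moreover $L(x+iK)-L(x)\ge0$, and

$$\int_{-3K}^{3K}\big(L(x+iK)-L(x)\big)dx\le C\sum_j\frac{K^3}{K^2+\xi_j^2}\le CK^{7/3}.$$

Hence $\varpi_i(x)\ge e^{-CK^{4/3}}$ on at least half of each of the intervals $\pm[2K,3K]$. By (3.5), each of these intervals contains an $x$ with $\mathbb E[e^{-2(x-\xi_i)Z_n(i,i)}\mid\xi]\le e^{CK^{4/3}}$. As $|x-\xi_i|\ge K$, Jensen's inequality gives

$$\mathbb E[e^{\pm2KZ_n(i,i)}\mid\xi]\le e^{CK^{4/3}}\qquad\text{on }\mathcal G_K',\text{ for }|\xi_i|\le K.\tag{3.6}$$

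**From coordinates to all vectors.** Let $v$ be a unit vector in the range of $P_K$, and let $i$ be the largest label with $|\xi_i|\le K$. By Ky Fan's inequality in this block, the spectrum of $X_n+Kvv^*$ is majorized by that of $X_n+Ke_ie_i^*$. A convex unitarily invariant function is Schur-convex, so

$$h(X_n+Kvv^*)\le h(X_n+Ke_ie_i^*).$$

The same holds for $-K$ and the smallest label. By (3.1), the bound (3.6) therefore holds with $\langle v,Z_nv\rangle$ in place of $Z_n(i,i)$.

The unit sphere of the range of $P_K$ has a $\frac14$-net of size at most $e^{CK^{4/3}}$. Chernoff's bound and a union bound over this net finish the proof. ∎

### 3.2. Identification of the limit

By Lemma 2.2 and Proposition 3.1, the sequence $(\xi^n,s_n,Z_n)$ is tight. Let $(\xi,s,Z)$ be a limit point. Its law is invariant under conjugation of $Z$ by diagonal unitaries. We show that it satisfies (1.2).

Define $I$, $\mathsf X$ and $\mathsf Z$ for finite $n$ as in Section 1. Let $X^{\rm out}$ be the complementary block of $X_n$, and put $\varphi_n(x)=\sum_{j\notin I}\log|1-x/\xi_j^n|+\kappa x$. On $\{|I|=m\}$, Weyl's integration formula shows that the conditional Lebesgue density of $\mathsf X$ given $\xi^{\rm out}$ is proportional to

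$$1_{\|\mathsf X\|<\rho}\;e^{2\operatorname{Tr}\varphi_n(\mathsf X)-\varepsilon\operatorname{Tr}\mathsf X^2/2}\;h(\mathsf X\oplus X^{\rm out}).$$

By (3.1),

$$\mathbb E[e^{-2\operatorname{Tr}S\mathsf Z}\mid\mathsf X,\xi^{\rm out}]=\frac{h((\mathsf X+S)\oplus X^{\rm out})}{h(\mathsf X\oplus X^{\rm out})}.$$

The substitution $\mathsf X\mapsto\mathsf X-S$ now proves (1.2) for finite $n$, with $\varphi_n(x)-\varepsilon x^2/4$ in place of $\varphi(x)$. This needs only that $F$ vanish unless $\|\mathsf X\|<\rho$ and $\|\mathsf X+S\|<\rho$.

The functions $\varphi_n'(z)=s_n(z)-\sum_{j\in I}(z-\xi_j^n)^{-1}$ are analytic across $(-\rho,\rho)$. On compact subsets of their domain they differ from $\varphi_n'(i)$ by $O(|\operatorname{Im}s_n(i)|)$. By Vitali's theorem and Lemma 2.2, $\varphi_n\to\varphi$ locally uniformly on $(-\rho,\rho)$, jointly with the other variables.

Let $F$ be a bounded continuous function of $(\mathsf X,\xi^{\rm out},\varphi)$. Assume that, for some $\delta,L>0$, it vanishes unless $\|\mathsf X\|\le\rho-2\|S\|-\delta$ and $|\varphi|\le L$ on $[-\rho+\delta,\rho-\delta]$. Then the integrand on the right of the identity is bounded. The integrand on the left is bounded in $L^2$, by the identity for $2S$. So we may pass to the limit. The monotone class theorem gives (1.2) for general $F$.

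For uniqueness, take $F$ bounded and supported where $\|\mathsf X\|\le\rho-\delta$ and $|\varphi|\le L$ on $[-\rho+\delta/2,\rho-\delta/2]$. Then (1.2) expresses the Laplace transform of the finite measure $\mathbb E[F;\,\mathsf Z\in\cdot\,,\,|I|=m]$ near $S=0$ in terms of $\xi$ alone. This determines the law of $(\mathsf X,\xi^{\rm out},\mathsf Z)$. Diagonalizing $\mathsf X$ with fresh uniform phases recovers the law of $(\xi,Z_I)$. Since $\rho$ is arbitrary, the limit point is unique and depends only on $\tau$. This proves the first assertion of Theorem 1.1, and Proposition 1.3(1).

Proposition 3.1 passes to the limit. Let $T_n=D_n^{-1}Z_nD_n^{-1}$. By (3.3), with probability at least $1-CK_0^{-2/3}$,

$$\|T_n-P_{K_0}T_nP_{K_0}\|\le CK_0^{-1/6},$$

and the same holds for $T$. Hence $T$ is almost surely compact, which is part 1 of the theorem. It also follows that

$$(\xi^n,s_n,T_n)\to(\xi,s,T)\quad\text{in distribution, with the operator norm in the last coordinate.}\tag{3.7}$$

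### 3.3. General perturbations

**Proposition 3.2.** *Let $V$ be Hermitian with $\|V\|\le1$ and $\langle VA^{-2}\rangle=\langle VA^{-3}\rangle=0$. Then $\|D_n^{-1}Z_n(V)D_n^{-1}\|\le Cn^{-1/8}$ with probability tending to one.*

*Proof.* Put $y=n^{-1/4}K^{1/3}$. We show that, with probability tending to one,

$$\|P_KU^*VUP_K\|\le Cy^2\qquad\text{for all dyadic }K\ge\log n.\tag{3.8}$$

This suffices. Indeed, it implies $\|P_KZ_n(V)P_K\|\le C\min\{n^{-1/4}(K\vee\log n)^{2/3},n^{1/4}\}$ for all $K$, and (3.3) gives the claim. We may assume that $y$ is small.

**The law of one eigenvector.** Let $H^v$ be the compression of $H_1$ to $v^\perp$. It is independent of $H_1v$. By the Kac–Rice formula, the intensity of eigenpairs $(\lambda,v)$ is proportional to the density of $H_1v$ at $\lambda v$, multiplied by

$$e_\lambda(v)=\mathbb E\det(\lambda-H^v)^2.$$

As a function of $v$ on the unit sphere, the first factor is proportional to the density of the probability measure

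$$\pi_\lambda(dv)\propto\exp\Big(-n\langle v,A^2v\rangle+\frac n2(\langle v,Av\rangle+\lambda)^2\Big)dv.$$

The second factor varies only polynomially in $v$. To see this, let $\lambda$ be bounded, $\eta=n^{-2}$ and $z=\lambda+i\eta$. For any unit vectors $v,v'$,

$$e_\lambda(v)\le\eta^{-2}\,\mathbb E|\det(z-H_1)|^2\le C\eta^{-4}\,\mathbb E|\det(z-H^{v'})|^2\le C\eta^{-4}e_\lambda(v').$$

The first inequality uses $|\det(\lambda-H^v)|\le|\det(z-H^v)|$ and $\det(z-H^v)=\det(z-H_1)\langle v,(z-H_1)^{-1}v\rangle$. The second uses the Schur complement formula and the independence of $H^{v'}$ and $H_1v'$.

For the third, note that $H^{v'}$ contains an independent Gaussian multiple of the identity, with variance at least $n^{-2}$. In $L^2$ of this Gaussian, a polynomial $p$ of degree at most $n$ satisfies $\|p'\|\le n^{3/2}\|p\|$, by expansion in Hermite polynomials. Hence $\|p(\cdot+i\eta)\|\le e^{\eta n^{3/2}}\|p\|$.

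Consequently, for every phase-invariant subset $\mathcal B$ of the sphere,

$$\mathbb E\,\#\{i:|\xi_i^n|\le K,\ u_i\in\mathcal B\}\le Cn^9\sup_{|\lambda+m_1|\le\sigma y^3}\pi_\lambda(\mathcal B).\tag{3.9}$$

**Concentration under $\pi_\lambda$.** Let $C_2=2C_1/\sigma$, let $C_3$ be large, and take

$$\mathcal B=\{v:\ |\langle v,Av\rangle-m_1|\le C_2y,\ \ |\langle v,Vv\rangle|>C_3y^2\}.$$

For $M>0$ we have $\int\langle v,Mv\rangle^{-n}dv=1/\det M$, with $dv$ normalized. Since $e^{-nq}\le e^{-n}q^{-n}$ for $q>0$, this gives

$$\int e^{-n\langle v,Mv\rangle}dv\le\frac{e^{-n}}{\det M}.$$

For $M=A^2$ the reverse inequality holds up to a constant. Indeed, under the probability measure $\det(A^2)\langle v,A^2v\rangle^{-n}dv$, the variable $1/\langle v,A^2v\rangle$ has the law of $\langle x,A^{-2}x\rangle$ with $x$ uniform on the sphere. This equals $1+O(n^{-1/2})$ with probability at least $\frac12$. So the normalizing constant of $\pi_\lambda$ is at least $ce^{-n}/\det A^2$.

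On $\mathcal B$, the number $\frac12(\langle v,Av\rangle+\lambda)$ lies within $n^{-1/2}$ of a point $\omega$ of a fixed grid of at most $n$ points in $[-Cy,Cy]$. For this $\omega$,

$$\frac n2(\langle v,Av\rangle+\lambda)^2\le2n\omega(\langle v,Av\rangle+\lambda)-2n\omega^2+2.$$

Chernoff's bound with $\beta=\pm y^2$ therefore gives $\pi_\lambda(\mathcal B)\le Ce^{-C_3ny^4}\sum_{\omega,\beta}e^{n\Phi}$, where

$$\begin{aligned}\Phi&=2\omega\lambda-2\omega^2-\big\langle\log(1-2\omega A^{-1}-\beta A^{-1}VA^{-1})\big\rangle\\&=2\omega(\lambda+m_1)+2\omega^2(m_2-1)+\tfrac83\omega^3m_3+\beta\langle VA^{-2}\rangle+2\omega\beta\langle VA^{-3}\rangle+O(y^4).\end{aligned}$$

The two traces vanish, and every other term is $O(y^4)$, with constants independent of $C_3$. As $ny^4=K^{4/3}$, we obtain

$$\pi_\lambda(\mathcal B)\le Cn\,e^{-(C_3-C)K^{4/3}}.\tag{3.10}$$

**From one eigenvector to the whole window.** Let $\mathcal E=\mathcal G_K\cap\{\|P_KZ_nP_K\|\le C_1K^{1/3}\}$. On $\mathcal E$, every unit vector $v$ in the range of $UP_K$ satisfies the first condition in the definition of $\mathcal B$.

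Fix a label $i$ with $|\xi_i^n|\le K$ and a unit vector $x$ in the range of $P_K$. Choose a unitary $O$ acting in this range, with $Oe_i=x$ and $\operatorname{rank}(O-1)\le2$. Then $O^*X_nO-X_n$ is supported in this block and has rank at most $4$ and norm at most $2K$. The event $\mathcal E$ is invariant under $U\mapsto UO$. So (3.2) gives

$$\mathbb P(Ux\in\mathcal B,\ \mathcal E\mid\xi^n)\le e^{16C_1K^{4/3}}\,\mathbb P(u_i\in\mathcal B\mid\xi^n).$$

Sum over a $\frac14$-net, and use (3.9), (3.10) and $K\ge\log n$. For large $C_3$ this yields

$$\mathbb P\big(\|P_KU^*VUP_K\|>2C_3y^2,\ \mathcal E\big)\le e^{-K^{4/3}}.$$

Since $\mathbb P(\mathcal E^c)\le CK^{-2/3}$, summing over dyadic $K\ge\log n$ proves (3.8). ∎

Now let $V$ be any matrix of bounded norm. Write $V=a+b(A-m_1)+V^\circ$ with $\langle V^\circ A^{-2}\rangle=\langle V^\circ A^{-3}\rangle=0$. This requires

$$\begin{pmatrix}m_2&m_1(1-m_2)\\m_3&m_2-m_1m_3\end{pmatrix}\begin{pmatrix}a\\b\end{pmatrix}=\begin{pmatrix}\langle VA^{-2}\rangle\\\langle VA^{-3}\rangle\end{pmatrix},$$

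so that $a=\alpha(V)+O(n^{-1/2})$ and $-2\sigma^{-2}b=\theta(V)+o(1)$. Apply Proposition 3.2 to the Hermitian and skew-Hermitian parts of $V^\circ$. This gives

$$\|D_n^{-1}Z_n(V)D_n^{-1}-\theta(V)T_n\|\to0\quad\text{in probability}.\tag{3.11}$$

### 3.4. Convergence of the pencil

We first justify (1.1); this is the usual construction of a form sum [15, Chapter VI]. For $L\ge1$ we have $\|J(\pm iL)^{-1}\|\le2$, and these inverses tend to zero strongly as $L\to\infty$. Since $T$ is compact, $J(\pm iL)-\theta T$ is invertible for large $L$.

The right side of (1.1) is compact and injective. It satisfies the resolvent identity because $J(z)-J(z')=(z-z')D^{-2}$. It is therefore the resolvent of a closed operator. For real $\theta$, taking adjoints replaces $z$ by $\bar z$, so this operator is self-adjoint.

By Skorokhod's theorem, we may assume that (3.7) and (3.11) hold almost surely, for finitely many sequences $V_n$ at once. The $\xi_j^n$ are monotone in $j$, and $\xi_j\to\pm\infty$. Hence $D_n^{-1}\to D^{-1}$ and $J_n(z)\to J(z)$ in norm. Formula (1.1) now gives norm resolvent convergence, and with it convergence of eigenvalues and spectral projections. This proves part 2.

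For part 3, take Hermitian $V_n$ with $\theta(V_n)\to\theta$, for example $V_n=-\sigma^2\theta A/2$. By (2.5) and (P), the spectrum of $X+\theta Z$ is the Pearcey point process with parameter $\tau+\theta$. In particular it is simple, so we may choose convergent unit eigenvectors $g_j^n\to g_j$.

If $g_j$ has eigenvalue $\lambda_j$, then (1.1) gives

$$Dg_j=(z-\lambda_j)(J(z)-\theta T)^{-1}D^{-1}g_j,$$

and similarly for finite $n$. Hence $D_ng_j^n\to Dg_j$, and

$$\langle g_i^n,Z_ng_j^n\rangle\to\langle Dg_i,TDg_j\rangle=:\langle g_i,Zg_j\rangle.\tag{3.12}$$

Up to negligible errors and uniform phases, the left side is the matrix $Z_n$ belonging to $A+n^{-1/2}V_n$. By the first assertion of the theorem, the limit is the Pearcey pair with parameter $\tau+\theta$. ∎

## 4. Proof of Theorem 1.4

Fix finitely many times. We pass from one to the next, at distance $u$, by first adding the Brownian increment and then the drift. The *state* at each stage consists of the rescaled eigenvalues and the matrix of $\mathcal A$ in the corresponding eigenbasis. By (2.5), the results of Section 3 apply at every stage, and each state converges to a Pearcey pair.

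It suffices to show that, in each step, the new state converges to a fixed measurable function of the limiting old state and of independent noise. The joint limit is then the law of a Markov chain. By induction and Skorokhod's theorem, we may assume that all earlier states converge almost surely, and that (3.7) holds almost surely for the current one.

**The drift step.** This adds $Z_n(\sigma^2uV)$, and $\theta(\sigma^2uV)\to\nu u$. By Section 3.4, the new state converges to $(X+\nu uZ,Z)$, written in its eigenbasis.

**The Brownian step: eigenvalues.** In the current eigenbasis, this step adds $W(u)+\kappa u$. Here $W$ is a Hermitian Brownian motion with $\mathbb E|W_{kl}(u)|^2=u$, independent of the past. For all $n$ we realize it as the restriction of one array indexed by $\mathbb Z^2$. Put

$$R_n(u)=(i-X_n-W(u)-\kappa u)^{-1},\qquad\mathsf s_n(u)=\operatorname{Tr}R_n(u)+\kappa.$$

By Itô's formula, $(R_n,\mathsf s_n)$ solves

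$$dR=R\,dW\,R+\mathsf sR^2du,\qquad d\mathsf s=\operatorname{Tr}(R\,dW\,R)+\mathsf s\operatorname{Tr}(R^2)\,du.\tag{4.1}$$

The divergent constant $\kappa$ has disappeared. We read (4.1) as an equation for a Hilbert–Schmidt operator $R$ and a complex number $\mathsf s$. The maps $W\mapsto RWR$ and $W\mapsto\operatorname{Tr}(RWR)$ have Hilbert–Schmidt norm at most $\|R\|_2^2$. So all coefficients are Lipschitz on bounded sets.

We have $\|R_n\|\le1$ and $\|R_n\|_2^2=-\operatorname{Im}\mathsf s_n$. The initial data converge, because the entries of $R_n(0)$ converge and $s_n(i)\to s(i)$.

Apply Lemma 2.1 to the Hermitian Brownian motion ending at the end of this step, with $Y$ large and fixed. During the step, the characteristic is at the rescaled position $i(Y^3+O(Y))+o(1)$. With (2.1), this shows that $\sup_{u'\le u}|\mathsf s_n(u')|$ is tight.

Now truncate the coefficients of (4.1) outside a large ball and use continuous dependence on initial data [9]. It follows that (4.1) has a unique solution up to time $u$ for the limiting initial data, and that $R_n(u)\to R(u)$ in probability in Hilbert–Schmidt norm. These operators are normal, and the limiting spectrum is simple by (P). Hence the new eigenvalues converge in probability, and so do the new eigenvectors $o_j^n$, with suitable phases.

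**The Brownian step: overlaps.** For fixed $K$, the entries $\langle o_i^n,P_KZ_nP_Ko_j^n\rangle$ converge in probability. It remains to show that $M=Z_n-P_KZ_nP_K$ contributes little for large $K$, uniformly in $n$. We condition on the old state and write $\xi_k=\xi_k^n$.

Stop when $|\mathsf s_n|$ reaches $L$. By (4.1), Itô's formula and Gronwall's lemma, the stopped process satisfies

$$\mathbb E\|R_n(u)e_k\|^4\le C_L\|R_n(0)e_k\|^4=C_L(1+\xi_k^2)^{-2}.$$

Let $\mathcal H$ be the event that no stopping occurs and that the new eigenvalues with labels $i,j$ have modulus at most $L$. On $\mathcal H$, the spectral theorem gives $|o_i^n(k)|\le(1+L)\|R_n(u)e_k\|$, and likewise for $j$.

Conjugating $W$ by a diagonal unitary $\Theta$ preserves its law and the event $\mathcal H$, and replaces each $o^n$ by $\Theta o^n$. Averaging over uniform $\Theta$ makes the off-diagonal terms of $\langle o_i^n,Mo_j^n\rangle$ orthogonal. Therefore

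$$\mathbb E\big[1_{\mathcal H}|\langle o_i^n,Mo_j^n\rangle|\big]\le C_L\sum_k\frac{|M_{kk}|}{1+\xi_k^2}+C_L\Big(\sum_{k\ne l}\frac{|M_{kl}|^2}{(1+\xi_k^2)(1+\xi_l^2)}\Big)^{1/2}.$$

By Lemma 2.2 and Proposition 3.1, the following holds with probability close to one when $K$ and $L$ are large. We have $\sum_k(1+\xi_k^2)^{-1}\le L$, and for all dyadic $K'\ge K$,

$$\operatorname{rank}P_{K'}\le CK'^{4/3},\qquad\|P_{K'}Z_nP_{K'}\|\le C_1K'^{1/3}.$$

Split the sums according to the dyadic size of the larger point. The first is at most $C\sum_{K'>K}K'^{4/3+1/3-2}$, and the one under the square root is at most $CL\sum_{K'>K}K'^{2/3-2}$. So the bound is $O_L(K^{-1/3})$.

Thus $\langle o_i^n,Z_no_j^n\rangle$ converges in probability to $\lim_K\langle o_i,P_KZP_Ko_j\rangle$. This is a function of $(X,Z)$ and $W$, as required.

**Conclusion.** The limiting chain starts, at the first time $u_1$, from the Pearcey pair with parameter $\tau+(1+\nu)u_1$. Its transitions depend only on $\nu$ and on time differences. This proves the convergence, and part 1 follows from (2.5). For $\nu=-1$ the initial law does not depend on $u_1$, which gives stationarity. For $\nu=0$ we may take $V=0$ and apply (P).

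For part 3, equation (4.1) gives

$$R(u)=R(0)+R(0)W(u)R(0)+o(\sqrt u)$$

in probability. By first-order perturbation theory, the Brownian step moves $\xi_1$ by $W_{11}(u)+o(\sqrt u)$. By (1.1), the drift step changes the resolvent by $O(u\|T\|)$, and $\|T\|$ is tight for parameters in a bounded set. This step therefore contributes only $O(u)$. ∎

## 5. Proofs of Proposition 1.3(2) and Corollary 1.5

*Proof of Proposition 1.3(2).* The functions $\varpi_i$ converge, since they are expressed through finitely many points and the potential $\varphi_n$ for $\rho=4K$. By Fatou's lemma, the upper bound in (3.4) holds for $(\xi,Z)$.

The derivation of (3.6) from (3.4) used only differences of $L$, which are integrals of $s_n(z)-(z-\xi_i)^{-1}$. It therefore applies verbatim to the limit. By the Borel–Cantelli lemma, almost surely

$$\mathbb E[e^{\pm2KZ_{jj}}\mid\xi]\le e^{CK^{4/3}}\qquad\text{for all large dyadic }K.$$

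Chernoff's bound with $K\asymp r^3$ gives the tail estimate.

Suppose now that $Z_{jj}=f(\xi)$ almost surely on an event $\Omega_0$ of positive probability that depends only on $\xi$. Let $O$ be a unitary acting on finitely many coordinates. Identity (3.2) passes to the limit for continuous, compactly supported functions of finitely many entries. Hence the law of $(\xi,O^*ZO)$ is absolutely continuous with respect to that of $(\xi,Z)$, and so $(O^*ZO)_{jj}=f(\xi)$ almost surely on $\Omega_0$.

Using a countable dense set of such $O$, we find that $Z$ is $f(\xi)$ times the identity on $\Omega_0$. There, the spectrum of $X+Z$ is a translate of $\xi$.

A translation changes $\sum_jK/(K^2+\xi_j^2)$ by a factor $1+O(K^{-1})$. It therefore does not affect the limit in Lemma 2.2(3). But this limit is $\tau$ for $X$, and by Theorem 1.1(3) it is $\tau+1$ for $X+Z$. This contradiction completes the proof. ∎

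*Proof of Corollary 1.5.* We have $A+\sqrt tB_1=\sqrt t\,(H_1+n^{-1/2}V)$ with $V=\sqrt n\,(t^{-1/2}-1)A$. Here

$$\theta(V)\to u,\qquad\alpha(V)=\sqrt n\,(t^{-1/2}-1)m_1.$$

Thus $\sqrt t\,(X_n+Z_n(V))$ is unitarily equivalent to $\sigma^{-1}n^{3/4}\big(A+\sqrt tB_1+(2\sqrt t-1)m_1\big)$. Since $2\sqrt t-1=t+O(n^{-1})$, the claim follows from Theorem 1.1(2). By (1.1), the resolvent of $X+uZ$ is holomorphic in $u$, so the eigenvalue curves are real-analytic [15, Chapter VII]. ∎

**Further credits.** The Kac–Rice description of one eigenvector in Section 3.3 follows an approach familiar from [13, 16]. Infinite-dimensional Dyson dynamics for the eigenvalues alone are studied in [4, 18]. The deterministic characteristics of Section 2 go back to Biane's subordination for the free convolution [5].
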